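\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cH}{\mathcal H}

\title{\bf A sharp no-go theorem for fluid hair\\ on static black holes of any shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a fluid added to a static black hole whose other sources obey the strong energy condition. No spatial symmetry, equation of state or ansatz for the metric is assumed. Suppose the fluid obeys the null energy condition and its density is not negative on the horizon. We prove that it can touch or enclose the horizon only if the force due to its anisotropy and to the other sources somewhere exceeds half of its weight. In particular, decoupled hair must be anisotropic. The factor one half is optimal, and an exact isotropic solution shows that neither energy hypothesis on the fluid can be dropped.
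\end{abstract}

\section{Introduction}

Gravitational wave astronomy~\cite{ligo} has turned the geometry outside a black hole into an object of measurement. In vacuum, a static and asymptotically flat black hole is described by the Schwarzschild metric~\cite{israel,bma}. Within general relativity, any static departure from this metric must therefore be carried by matter, and one would like to know which kinds of matter can provide such \emph{hair}.

Gravitational decoupling~\cite{mgd} approaches this question by adding a generic, separately conserved source $\theta_{\mu\nu}$ to a known one. Ovalle, Casadio, da Rocha, Sotomayor and Stuchl\'\i k~\cite{source} found in this way that an asymptotically flat deformation of the Schwarzschild black hole requires $\theta_{\mu\nu}$ to be anisotropic. Their proof uses spherical symmetry and the Minimal Geometric Deformation (MGD), which keeps $g_{tt}$ equal to its Schwarzschild value. The extended method~\cite{egd} frees $g_{tt}$ and allows the sources to exchange momentum. It has produced spherical, anisotropic hair obeying the strong or the dominant energy condition~\cite{hairy}.

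Isotropic matter has also been examined directly. In spherical symmetry, the Tolman--Oppenheimer--Volkoff equation excludes perfect fluid gravastars~\cite{cfv} and perfect fluid atmospheres with non-negative density and pressure~\cite{fonseca}. Without symmetry, Bronnikov and Zaslavskii~\cite{bz1,bz2} obtained local conditions at the horizon. These do admit perfect fluids of negative pressure, and cannot decide whether such fluids fit into an asymptotically flat space-time. Shiromizu, Yamada and Yoshino~\cite{syy} excluded a barotropic star lying beside a black hole, under conditions on its equation of state and on the surface gravity (see Ref.~\cite{rogatko} for higher dimensions). They left aside shells surrounding the hole.

The main difficulty is negative pressure. Positive density on a horizon is always accompanied by tension~\cite{mmv}, so the sign of the pressure cannot be assumed, and without symmetry there is no radial equation from which to read it. To our knowledge, no global result covers this case. We obtain the following.
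\begin{itemize}
\item {\it A no-go theorem.} Let $\theta_{\mu\nu}$ obey the null energy condition (NEC), and let all other matter obey the strong energy condition (SEC). Suppose the force due to anisotropy and momentum exchange is nowhere larger than half the weight of the fluid. Then no principal pressure of the fluid is negative anywhere. Moreover, the fluid neither touches nor encloses a horizon on which its density is non-negative. The horizon may have any shape and any number of components.
\item {\it Optimality.} If one half is replaced by any larger number, there is hair obeying the dominant energy condition (DEC). If negative density is allowed on the horizon, there is analytic, asymptotically flat and exactly isotropic hair obeying the NEC and the SEC.
\end{itemize}
Our tool is the integral formula of Li and Xia~\cite{lx}, which we dualise in the way known to yield Brascamp--Lieb inequalities~\cite{km,hz}. The new step is to test the resulting inequality with the negative part of the pressure.

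In Section~\ref{s2} we write the field equations without symmetry and derive the integral inequality. In Section~\ref{s3} we prove the no-go theorem and construct the two families of black holes. Section~\ref{s4} contains our conclusions.

\section{Decoupling without symmetry}
\label{s2}

We consider a static metric
\begin{equation}
ds^2=N^2\,dt^2-h_{ij}\,dx^i dx^j ,
\end{equation}
where the lapse $N$ and the Riemannian metric $h$ are defined on a three-manifold $\Sigma$. All differential operators, norms and integrals refer to $h$. The source is
\begin{equation}
T^{\rm (tot)}_{\mu\nu}=T^{\rm (m)}_{\mu\nu}+\theta_{\mu\nu},
\end{equation}
and neither part carries an energy flux. We call $T^{\rm (m)}_{\mu\nu}$ the seed and $\theta_{\mu\nu}$ the fluid. In terms of the total density $\rho_{\rm tot}$ and stress tensor $S_{\rm tot}$, the Einstein equations with $k^2=8\pi G$ are
\begin{align}
\Delta N&=\frac{k^2}{2}\,N\left(\rho_{\rm tot}+\tr S_{\rm tot}\right),
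\label{e1}\\
Q\equiv\Ric-\frac{\nabla^2N}{N}+\frac{\Delta N}{N}\,h&=k^2\left(\rho_{\rm tot}\,h+S_{\rm tot}\right),
\label{e2}
\end{align}
where $\nabla^2$ is the Hessian. A source with density $\rho$ and stress $S$ obeys the NEC if $\rho\,h+S\ge0$. It obeys the SEC if, in addition, $\rho+\tr S\ge0$.

From now on $\rho$ and $S$ refer to the fluid. Let $p$ be its smallest principal pressure, and define
\begin{equation}
\Pi=S-p\,h\ge0,\qquad w=\rho+p,\qquad a=\nabla\ln N .
\end{equation}
Thus $\Pi$ is the anisotropy and $-w\,a$ is the weight per unit volume. If the seed exerts a force density $J$ on the fluid, momentum balance reads $\dv(NS)+\rho\,\nabla N=NJ$, that is
\begin{equation}
\nabla p+w\,a=F,\qquad F=J-\frac1N\,\dv(N\,\Pi).
\label{euler}
\end{equation}
The sources are decoupled when $J=0$, and a decoupled isotropic fluid has $F=0$. When $\Pi$ is not differentiable, we define $F$ by the first of these equations.

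We make three assumptions.
\begin{itemize}
\item[(i)] {\it Horizon and regularity.} $\Sigma$ is connected and has a compact boundary $\cH$, possibly empty or disconnected. We have $N>0$ away from $\cH$, while $N=0$ and $\nabla N\ne0$ on $\cH$. Up to $\cH$, the fields $h$ and $N$ are locally $C^{1,1}$ and $p$ is locally Lipschitz. The equations hold almost everywhere, so densities may jump.
\item[(ii)] {\it Infinity.} $\Sigma$ is exhausted by compact connected regions, each bounded by $\cH$ and by a non-empty smooth surface $\Gamma$ of outward mean curvature $H\ge0$. Moreover, $p\to0$ at infinity and $\int_\Sigma N p^2<\infty$.
\item[(iii)] {\it Energy conditions.} The seed obeys the SEC, and the fluid obeys the NEC, $w\ge0$.
\end{itemize}
Assumption (ii) holds at an asymptotically flat end with $p=O(r^{-2})$, taking large coordinate spheres for $\Gamma$. Assumption (iii) allows the seed to be the vacuum, a Maxwell or Yang--Mills field, collisionless matter or a negative cosmological constant. With Eqs.~\eqref{e1} and \eqref{e2}, it gives
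\begin{equation}
Q\ge k^2\,w\,h,\qquad \Delta N\ge\frac{k^2}{2}\,N\,(w+2\,p).
\label{basic}
\end{equation}

To stay away from the zeros of $N$, choose smooth collar coordinates $(s,y)$ near $\cH=\{s=0\}$ such that $\partial_s$ makes an angle smaller than $\pi/3$ with $\nabla N$. Let $D$ be the region between $\{s=\delta\}$ and one of the surfaces $\Gamma$. Let $n$ be the outward unit normal of $D$, and $K=\nabla n$ the second fundamental form of its boundary. As $\delta\to0$, on $\{s=\delta\}$ we have $N\to0$, while $K$ stays bounded and $\partial_nN$ stays below a negative constant. Hence, for small $\delta$,
\begin{equation}
\partial_nN<0,\qquad N K-(\partial_nN)\,h\ge0\qquad\text{on vectors tangent to }\{s=\delta\}.
\label{inner}
\end{equation}

We next recall the formula of Ref.~\cite{lx}, with a short derivation. For a function $z$, set
\begin{equation}
X=N^2\,\nabla z,\qquad
E=\nabla^2(Nz)-z\,\nabla^2N=N\,\nabla^2z+\nabla N\otimes\nabla z+\nabla z\otimes\nabla N .
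\end{equation}
The symmetric part of $\nabla X$ is $NE$, so $\dv X=N\tr E$. The Ricci identity $\dv\nabla^2u-\nabla\Delta u=\Ric(\nabla u)$, applied to $u=Nz$ and to $u=N$, gives $\dv E-\nabla\tr E=N\,Q(\nabla z)$. Integrating the divergence of $Z=(\tr E)\,X-E(X)$, we find
\begin{equation}
\int_D N\left[(\tr E)^2-|E|^2\right]=\int_D N^3\,Q(\nabla z,\nabla z)+\oint_{\partial D}Z\cdot n .
\label{reilly}
\end{equation}
No third derivatives remain, and $Z$ contains no second derivatives of $h$ or $N$. By mollification, Eq.~\eqref{reilly} therefore holds for $z\in C^2(\bar D)$ under assumption (i).

Now let $\chi$ be a Lipschitz function on $D$ which vanishes on $\Gamma$ and satisfies $|\nabla\chi|\le C\,w$ for some constant $C$. We solve
\begin{equation}
\dv\left(N^2\,\nabla z\right)=N\chi\ \text{ in }D,\qquad z=0\ \text{ on }\Gamma,\qquad \partial_nz=0\ \text{ on }\{s=\delta\}.
\label{bvp}
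\end{equation}
This problem is uniformly elliptic and coercive, and its two boundary conditions are imposed on disjoint components. It has a unique solution, which lies in $C^2(\bar D)$ by Schauder theory~\cite{gt}. On $\Gamma$, the tangential trace of $\nabla^2z$ equals $H\,\partial_nz$. On $\{s=\delta\}$, we have $\nabla^2z(\nabla z,n)=-K(\nabla z,\nabla z)$. It follows that
\begin{equation}
Z\cdot n=
\begin{cases}
N^3\,H\,(\partial_nz)^2&\text{on }\Gamma,\\[2pt]
N^2\left[N K(\nabla z,\nabla z)-(\partial_nN)\,|\nabla z|^2\right]&\text{on }\{s=\delta\},
\end{cases}
\end{equation}
and both expressions are non-negative by (ii) and Eq.~\eqref{inner}. Since $\tr E=\chi$ and $|E|^2\ge\chi^2/3$, Eqs.~\eqref{reilly} and \eqref{basic} yield
\begin{equation}
k^2\int_D N^3\,w\,|\nabla z|^2\le\frac23\int_D N\chi^2 .
\end{equation}
On the other hand, Eq.~\eqref{bvp} and the Cauchy--Schwarz inequality give
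\begin{equation}
\int_D N\chi^2=-\int_D N^2\,\nabla\chi\cdot\nabla z
\le\left(\int_D N\,\frac{|\nabla\chi|^2}{w}\right)^{1/2}\left(\int_D N^3\,w\,|\nabla z|^2\right)^{1/2},
\end{equation}
where the quotient is taken to be zero if $w=0$. Combining the two estimates, we arrive at
\begin{equation}
\int_D N\,\frac{|\nabla\chi|^2}{w}\ \ge\ \frac{3\,k^2}{2}\int_D N\chi^2 .
\label{BL}
\end{equation}

\section{Black holes}
\label{s3}

We first study fluids for which the force $F$ is at most half the weight,
\begin{equation}
|F|\le\frac12\,w\,|a| .
\label{half}
\end{equation}
Eq.~\eqref{euler} then reads $\nabla p=-w\,v$, with a vector $v$ such that $|v-a|\le|a|/2$. In particular, $v$ makes an angle of at most $\pi/6$ with $a$, and
\begin{equation}
\frac12\,w\,|a|\le|\nabla p|\le\frac32\,w\,|a| .
\label{two}
\end{equation}
The triangle inequality also gives $|v-\frac34a|\le\frac34|a|$, which is the same as $|v|^2\le\frac32\,v\cdot a$.

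Let $p_0$ be a constant such that $\chi=\max(p_0-p,0)$ vanishes on $\Gamma$. Since $\nabla\chi=w\,v$ where $\chi>0$, we obtain
\begin{equation}
\int_D N\,\frac{|\nabla\chi|^2}{w}\le\frac32\int_D\nabla\chi\cdot\nabla N\le-\frac32\int_D\chi\,\Delta N .
\label{upper}
\end{equation}
In the last step we dropped the term on $\{s=\delta\}$, where $\chi\,\partial_nN\le0$. Eq.~\eqref{upper} makes no use of the mean curvature of $\Gamma$.

\subsection{Sign of the pressure}
\label{sign}

Take $p_0=-\epsilon$ with $\epsilon>0$. By (ii), $\chi$ has compact support, and we choose $\Gamma$ outside it. By Eq.~\eqref{two}, $\chi$ is admissible in Eq.~\eqref{BL}. Where $\chi>0$ we have $p=-\chi-\epsilon$, so Eqs.~\eqref{BL}, \eqref{upper} and \eqref{basic} give
\begin{equation}
\frac{3\,k^2}{2}\int_D N\chi^2\le\frac{3\,k^2}{4}\int_D N\chi\left(2\,\chi+2\,\epsilon-w\right).
\label{key}
\end{equation}
The terms in $\chi^2$ cancel exactly. Letting $\delta\to0$, we are left with
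\begin{equation}
\int_\Sigma N\,w\,\chi\le2\int_\Sigma N\,\epsilon\,\chi .
\end{equation}
Now let $\epsilon\to0$. Since $0\le\epsilon\,\chi\le p^2/4$, the right hand side tends to zero by dominated convergence. The left hand side increases to $\int_\Sigma N\,w\,p_-$, where $p_-=\max(-p,0)$. Hence $w=0$ almost everywhere on $\{p<0\}$, and Eq.~\eqref{two} shows that $\nabla p_-=0$ almost everywhere. The Lipschitz function $p_-$ is therefore constant, and it vanishes at infinity. We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it Under assumptions (i)--(iii) and Eq.~\eqref{half}, we have $p\ge0$ on all of $\Sigma$. In particular, the fluid obeys the SEC and $\Delta N\ge0$.}

\medskip\noindent
No horizon was needed here. Result~1 thus also shows that a gravastar~\cite{mm} obeying the NEC cannot be a perfect fluid, whatever its shape. This removes spherical symmetry from the corresponding statement of Ref.~\cite{cfv}.

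\subsection{The fluid and the horizon}
\label{hor}

Once the sign of $p$ is known, the remaining steps are elementary. We begin by locating the fluid. Almost everywhere on $\{p=0\}$ we have $\nabla p=0$, hence $w\,\nabla N=0$ by Eq.~\eqref{two}. Almost everywhere on $\{\nabla N=0\}$ we have $\Delta N=0$, hence $w=0$ by Eq.~\eqref{basic} and Result~1. It follows that $\rho=0$ almost everywhere outside the open set $\{p>0\}$.

Next, $\nabla p$ is bounded near $\cH$, while $|a|$ grows like $1/N$. Eq.~\eqref{two} gives $w=O(N)$, so that the density has the boundary value
\begin{equation}
\rho=-p\quad\text{on }\cH .
\label{onH}
\end{equation}
Let $\cH_0$ be a component of $\cH$ on which $\rho\ge0$. Eq.~\eqref{onH} and Result~1 force $p=0$ on $\cH_0$. In the collar, the angle between $v$ and $\partial_s$ is smaller than $\pi/6+\pi/3$, so $\partial_sp=-w\,v\cdot\partial_s\le0$. Since $p$ cannot become negative, it vanishes throughout the collar of $\cH_0$.

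Finally, suppose that a smooth closed surface $\Gamma$ \emph{encloses} $\cH_0$. By this we mean that $\Gamma$ and some components of $\cH$, including $\cH_0$, bound a compact connected region. Apply Eq.~\eqref{upper} to this region, with thin collars removed and with $p_0=\min_\Gamma p$. The right hand side is non-positive because $\Delta N\ge0$. Thus $\chi$ is constant, and it is zero on $\Gamma$. We obtain $p\ge\min_\Gamma p$ in the whole region. As $p=0$ on $\cH_0$, the surface $\Gamma$ cannot lie in $\{p>0\}$. In summary:

\medskip\noindent
{\bf Result 2.} {\it Assume (i)--(iii) and Eq.~\eqref{half}. Then $\rho=p=0$ almost everywhere outside $\{p>0\}$. If $\rho\ge0$ on a component $\cH_0$ of the horizon, then $\rho=p=0$ in a neighbourhood of $\cH_0$, and no closed surface contained in $\{p>0\}$ encloses $\cH_0$.}

\medskip\noindent
If the fluid is isotropic, or obeys the DEC, the whole tensor $\theta_{\mu\nu}$ vanishes wherever $\rho=p=0$. It then neither touches nor encloses $\cH_0$.

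\subsection{Isotropic and anisotropic sectors}

For a decoupled isotropic fluid we have $F=0$, and Eq.~\eqref{half} is automatic. Such a fluid can therefore touch or enclose a horizon only if its density is negative somewhere on that horizon.

Suppose that $\rho\ge0$ on some component of $\cH$, and that this isotropic $\theta_{\mu\nu}$ is real analytic, as are the exterior sources of Refs.~\cite{source,hairy}. Since it vanishes on an open set, it vanishes identically. If the seed is the vacuum and the space-time is asymptotically flat, the uniqueness theorem for non-degenerate static vacuum black holes~\cite{bma} leaves only the Schwarzschild metric.

The anisotropy also cannot be arbitrarily weak. Consider a decoupled fluid obeying the DEC, with (i)--(iii) in force, which touches or encloses a horizon. By Result~2,
\begin{equation}
\left|\dv(N\,\Pi)\right|>\frac12\,(\rho+p)\,|\nabla N|
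\end{equation}
on a set of positive volume. This bound is independent of the amount of matter, so making the hair dilute does not relax it.

\subsection{Hair just above the threshold}
\label{sharp}

We now show that the factor $1/2$ in Eq.~\eqref{half} cannot be increased. Spherical symmetry is enough for this purpose. For
\begin{equation}
ds^2=f(x)\,dt^2-\frac{dx^2}{f(x)}-r^2(x)\,d\Omega^2 ,
\end{equation}
the total radial and tangential pressures $P_r$ and $P_t$ and the total density satisfy
\begin{equation}
k^2P_r=\frac{f\,r'^2+r\,r'f'-1}{r^2},\qquad
k^2P_t=\frac{f''}{2}+\frac{r'f'+f\,r''}{r},\qquad
k^2(\rho_{\rm tot}+P_r)=-\frac{2\,f\,r''}{r}.
\label{sph}
\end{equation}
We take $r''\le0$ and let $\theta_{\mu\nu}$ be isotropic, with $w=-2f\,r''/(k^2r)$ and $p\le0$. This fluid obeys the DEC. The seed is defined as $T^{\rm (tot)}_{\mu\nu}-\theta_{\mu\nu}$. It saturates the radial NEC, and it obeys the SEC exactly when $P_t\ge P_r$ and $P_t\ge p$. Since $p\le0$, a sufficient condition is
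\begin{equation}
\frac{f''}{2}+\frac{f\,r''}{r}\ge\max\left\{\frac{f\,r'^2-1}{r^2},\,-\frac{r'f'}{r}\right\}.
\label{seed}
\end{equation}

Given $c>1/2$, fix $0<m<1/3$ and $0<b<1$ so small that
\begin{equation}
c_0\equiv\frac{3\,(1-2\,m)}{2\,(1-3\,m)(1-b)}-1<c .
\end{equation}
This is possible because $c_0\to1/2$ from above as $m,b\to0$. We put $\Lambda=3(1-2m)$ and $g=2(1-3m)<2$, and introduce a small parameter $\eta>0$. The solution consists of four layers, across which $f$, $f'$, $r$, $r'$ and $p$ are continuous.

\begin{itemize}
\item[I.] We start from the Schwarzschild--de Sitter metric, $r=x$ and $f=1-2m/x-\Lambda x^2/3$. It has a non-degenerate black hole horizon at some $x_{\rm H}<1$ and a cosmological horizon at $x=1$, where $f'=-g$. We keep the range $x_{\rm H}\le x\le x_1=1-\eta$. Here $\rho=-p=\Lambda/k^2$, and both $F$ and the seed vanish.

\item[II.] For $x_1\le x\le x_2=x_1+\eta/2$, we set
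\begin{equation}
r''=-\frac{2\,(1-b)}{\eta},\qquad f''=12 .
\end{equation}
The slope $r'$ falls from $1$ to $b$, while $r=1+O(\eta)$ and $f'=-g+O(\eta)$. The function $f$ falls from $g\,\eta$ to $g\,\eta/2$, up to $O(\eta^2)$. The left hand side of Eq.~\eqref{seed} is at least $6-2g+O(\eta)$ and the right hand side is at most $g+O(\eta)$, so the condition holds for small $\eta$. We define the pressure by
\begin{equation}
p'=-(1+\gamma)\,\frac{w\,f'}{2\,f}=(1+\gamma)\,\frac{r''f'}{k^2\,r},
\end{equation}
with the constant $\gamma$ fixed by $p(x_2)=0$. This requires $(1+\gamma)\left[(1-b)\,g+O(\eta)\right]=\Lambda$, so $\gamma=c_0+O(\eta)$ lies between $0$ and $c$. The pressure increases from $-\Lambda/k^2$ to $0$, and Eq.~\eqref{euler} gives $F=-\gamma\,w\,a$.

\item[III.] Beyond $x_2$ we set $\theta_{\mu\nu}=0$ and $r'=b$, and at first $f''=\eta^{-2}$. Over an interval of length $(g+2/b)\,\eta^2$, the slope $f'$ would grow to $2/b+O(\eta)$, while $f$ would change by $O(\eta^2)$ and remain positive. The quantity $k^2r^2P_r=b^2f+b\,r f'-1$ would pass from a negative value to $1+O(\eta)$. We end the layer at its first zero $x_3$. Eq.~\eqref{seed} holds for small $\eta$, since its right hand side is bounded.

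\item[IV.] For $x\ge x_3$ we take $r'=b$ and $f=b^{-2}(1-2M/r)$, with $M>0$ fixed by the continuity of $f$. The condition $P_r(x_3)=0$ makes $f'$ continuous as well. After a constant rescaling of $t$, this is the Schwarzschild vacuum of mass $M$.
\end{itemize}

The metric is $C^{1,1}$, the pressure $p$ is Lipschitz, and assumptions (i)--(iii) are all satisfied. We conclude:

\medskip\noindent
{\bf Result 3.} {\it For every $c>1/2$ there is an asymptotically flat black hole satisfying (i)--(iii) and $|F|\le c\,w\,|a|$, whose fluid is isotropic, obeys the DEC and has $\rho=-p>0$ on the horizon. The constant in Results~1 and~2 is therefore optimal.}

\subsection{A particular solution with isotropic hair}
\label{exact}

It remains to examine the energy hypotheses on the fluid. We now set the seed to zero, so that $F=0$ for isotropic pressure. For a prescribed lapse, the isotropy condition is a linear equation for $g^{rr}$, a standard way of generating perfect fluid spheres~\cite{lake}. We choose
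\begin{equation}
ds^2=A\,dt^2-\frac{dr^2}{A\,B}-r^2\,d\Omega^2,\qquad
A=1-2\,y+\frac{\sigma}{4}\,y^2,\qquad y=\frac Mr ,
\label{met}
\end{equation}
with $M>0$ and $\sigma<4$. The lapse has the Reissner--Nordstr\"om form, but no electric field is present. The largest zero of $A$ is the simple root $r_{\rm H}=M\big(1+\sqrt{1-\sigma/4}\big)>M$, and $dA/dr>0$ for $r\ge r_{\rm H}$.

Using Eq.~\eqref{sph} with $dx=dr/\sqrt B$, the condition $P_t=P_r$ becomes
\begin{equation}
y\,(1-y)\,B_y+\left(2-\sigma\,y^2\right)B=2 ,
\label{iso}
\end{equation}
and the source is given by
\begin{equation}
k^2\,p=\frac{B\left(1-\sigma\,y^2/4\right)-1}{r^2},\qquad
k^2\,w=\frac{A\,y\,B_y}{r^2}.
\label{src}
\end{equation}
The solution of Eq.~\eqref{iso} which is bounded at infinity is
\begin{equation}
B=\frac{2\,e^{-\sigma y}}{y^2\,(1-y)^{\sigma-2}}\int_0^y\tau\,(1-\tau)^{\sigma-3}\,e^{\sigma\tau}\,d\tau
=1+\frac{\sigma}{4}\,y^2+O(y^3).
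\label{B}
\end{equation}
It is positive and analytic for $0\le y<1$, a range which includes the horizon. The metric~\eqref{met} is therefore an asymptotically flat black hole of mass $M$ with a regular horizon, and $p=O(r^{-5})$.

To find the sign of $w$, we differentiate Eq.~\eqref{iso}:
\begin{equation}
y\,(1-y)\,B_{yy}+\left(3-2\,y-\sigma\,y^2\right)B_y=2\,\sigma\,y\,B .
\end{equation}
For $\sigma\ne0$ and small $y>0$, the derivative $B_y$ has the sign of $\sigma$. At a first zero of $B_y$ in $(0,1)$, the equation would give $B_{yy}$ that same sign, which is impossible. Hence $w$ has the sign of $\sigma$ for all $r>r_{\rm H}$. Since $dp/dr=-w\,(dA/dr)/(2A)$ and $p\to0$ at infinity, $p$ has the sign of $\sigma$ for all $r\ge r_{\rm H}$. On the horizon, $w=0$ and $\rho=-p$.

For $\sigma=3$ the solution is elementary:
\begin{equation}
A=\left(1-\frac{3\,M}{2\,r}\right)\left(1-\frac{M}{2\,r}\right),\qquad
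B=\frac{2\left(3\,y-1+e^{-3y}\right)}{9\,y^2\,(1-y)} .
\label{el}
\end{equation}
Its horizon lies at $r_{\rm H}=3M/2$, where $k^2\,r_{\rm H}^2\,\rho=-\exp(-2)$. For $\sigma=0$ we have $B=1$ and recover the Schwarzschild metric. We have thus found:

\medskip\noindent
{\bf Result 4.} {\it Eqs.~\eqref{met} and \eqref{B} describe analytic, asymptotically flat black holes whose only source is an isotropic fluid. For $0<\sigma<4$ the fluid obeys the NEC and the SEC, and its density is negative on the horizon. For $\sigma<0$ the density is positive on the horizon, the pressure is negative and the NEC fails.}

\medskip\noindent
Neither the NEC nor the sign of the density on the horizon can therefore be omitted from Result~2. There is no conflict with Ref.~\cite{source}, which needs no energy condition because the MGD fixes $g_{tt}$. Result~4 shows that isotropic hair appears arbitrarily close to the Schwarzschild solution as soon as this restriction is lifted.

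\section{Conclusions}
\label{s4}

The need for anisotropy in static black hole hair does not depend on spherical symmetry or on the MGD. It follows from the NEC and from non-negative density on the horizon, provided all other matter obeys the SEC. Under these conditions, a fluid that touches or encloses the horizon must feel a force, due to its anisotropy or to the other sources, which somewhere exceeds half its weight.

The decisive step is Result~1. The NEC gives the lower bound~\eqref{BL} for the gradient of any tension, while hydrostatic balance gives the upper bound~\eqref{upper}. The two are incompatible up to and including the threshold~\eqref{half}. The black holes of Section~\ref{sharp} show that they become compatible immediately above it, and those of Section~\ref{exact} show that both energy hypotheses on the fluid are needed.

Some questions remain open. Result~2 does not exclude a star of positive pressure which neither touches nor encloses the horizon; that is the static two-body problem, treated under further conditions in Ref.~\cite{syy}. We have not considered rotation or degenerate horizons. Finally, the solutions of Section~\ref{sharp} rely on momentum exchange. For a strictly decoupled anisotropic fluid, Einstein clusters~\cite{einstein} have $p=0$ and $F=w\,a$ and can enclose a black hole. The best constant in that narrower class therefore lies between $1/2$ and $1$, and we have not determined it.

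\end{document}
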